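# The low-temperature specific heat and birefringence anomaly of $Fe_xZn_{1-x}F_2$ at all concentrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $Fe_{0.25}Zn_{0.75}F_2$ the temperature derivative of the optical birefringence $(\Delta n)$ changes sign near 8 K, so it cannot be proportional to the magnetic specific heat $(C_m)$. Simulations at that concentration traced the effect to the frustrated third-nearest-neighbor correlation. We derive the effect analytically for the site-diluted Ising model in the limit of small $J_3/J_2$. The correlation is shown to have a maximum at every concentration $0<x<1$. The maximum lies at $T^*\simeq 8J_2/\ln(4RJ_2/MJ_3)$, where $R$ and $M$ are purely geometric percolation averages. At the percolation threshold itself this formula is proved assuming that the cluster size has some finite positive moment. Away from the threshold we obtain the full crossover of the ratio of $d(\Delta n)/dT$ to $C_m$. Proportionality returns at low temperature with the opposite sign, and $C_m$ has a minimum near $T^*/2$. A lowest-order estimate with no fitted parameter gives $T^*\approx8.4$ K for $x=0.25$.

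PACS numbers: 75.40.-s, 75.50.Ee, 75.10.Nr

---

Linear optical birefringence is widely used in place of calorimetry for transparent antiferromagnets [1]. The magnetic part of $\Delta n$ and the magnetic energy $(U_m)$ are both linear combinations of short-range spin correlations. When those correlations vary with temperature in the same way, $d(\Delta n)/dT$ measures $C_m$ with little phonon background. It is therefore important to know when this condition fails.

Barber and Belanger [2] found a failure in $Fe_{0.25}Zn_{0.75}F_2$, close to the percolation threshold $x_c\approx0.246$ [3] of the dominant interaction $J_2$. Their Monte Carlo simulations showed that the third-nearest-neighbor correlation has a maximum near 8 K and that this correlation accounts for the measured birefringence. They attributed the maximum to spins with no $J_2$ neighbors. They associated its temperature with $J_3$ and expected no observable effect at larger $x$. Weak frustration in this compound has also been studied by mean-field methods [4]. We know of no analytic treatment of the sign reversal.

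We prove here that the reversal occurs at every concentration when the frustration is weak enough, and we calculate its temperature. That temperature is set by $J_2$ and depends on $J_3$ only logarithmically. The calculation is not an expansion in $x$. It covers the percolating phase and the threshold, where arbitrarily large clusters are present.

We use the zero-field Ising Hamiltonian of Ref. [2],
$$
{\cal H}=\sum_{l=1}^3J_l\sum_{\langle ij\rangle_l}\epsilon_i\epsilon_jS_iS_j,\qquad S_i=\pm2, \tag{1}
$$
where the $\epsilon_i$ are independently 1 with probability $x$ and 0 otherwise. The measured values [5] are $J_1=-0.069$ K, $J_2=5.278$ K and $J_3=0.279$ K. We take the lattice to be $\mathbb Z^3\cup(\mathbb Z^3+(\frac12,\frac12,\frac12))$, with distances in the maximum norm, and work in a cubic box of $N$ sites with free boundaries.

Occupied second neighbors, separated by $(\pm\frac12,\pm\frac12,\pm\frac12)$, form a *bond*. The occupied sites and bonds form a graph $G$ whose components are the *clusters*. Occupied first neighbors, separated by $(0,0,\pm1)$, or third neighbors, separated by $(\pm1,0,0)$ or $(0,\pm1,0)$, form a *weak pair*.

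Put $S_i=2\sigma_i$ on one sublattice and $S_i=-2\sigma_i$ on the other, and define
$$
J=4J_2,\quad \gamma=J_3/J_2,\quad \lambda=J_1/J_3,\quad g=\ln(1/\gamma),\quad K=J/T .
$$
We fix $\lambda\ge-1$ and let $\gamma\to0^+$. Up to a constant factor the partition function is
$$
Z=\sum_\sigma w^{|D(\sigma)|}e^{-\kappa_1W_1-\kappa_3W_3},\qquad w=e^{-2K},\quad\kappa_3=\gamma K,\quad\kappa_1=\lambda\gamma K. \tag{2}
$$
Here $D(\sigma)$ is the set of broken bonds, those with $\sigma_i\ne\sigma_j$, and $W_l$ is the sum of $\sigma_i\sigma_j$ over occupied $l$th neighbors.

The limit $F=\lim N^{-1}\mathbb E\ln Z$, with $\mathbb E$ the average over dilution, is convex in $(K,\kappa_1,\kappa_3)$ regarded as independent variables. The third-neighbor correlation per site is $\Gamma=-\partial F/\partial\kappa_3$, taken from the left if necessary. Following Ref. [2], we identify $d(\Delta n)/dT$ with a constant multiple of $d\Gamma/dT$.

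The results involve the following densities per site of the infinite diluted lattice. A *bridge* is a bond whose removal disconnects its ends.

- $\Gamma_0$ is the density of third-neighbor pairs lying in one cluster.
- $B$ is the density of bridges.
- $R$ is the density of $\sum_e r_e$, where $r_e$ is the number of third-neighbor pairs that become disconnected when the bridge $e$ is removed.
- $M_{ll'}$ is the density of $\sum_{a<b}n^l_{ab}n^{l'}_{ab}$, where $n^l_{ab}$ is the number of $l$th-neighbor pairs joining distinct clusters $a$ and $b$.

Set
$$
M=M_{33}+\lambda M_{13},\qquad M'=M_{33}+2\lambda M_{13}+\lambda^2M_{11}.
$$
Isolated groups of two or three spins show that $B$, $R$ and $M'$ are positive. To see that $M>0$, split the weak pairs by lattice axis. By cubic symmetry of the bond graph, the density of $\sum n_{ab}n'_{ab}$ has one value $m_0>0$ for equal axes and one value $m_1\ge0$ for different axes. Hence $M=2m_0+2(1+\lambda)m_1>0$.

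Below, $c$ and $C$ denote positive constants that do not depend on $\gamma$, $N$ or the cutoff $\ell$. The symbol $O(\gamma^\infty)$ means smaller than every power of $\gamma$.

**Theorem 1.** *Let $0<x<1$ with $x\ne x_c$, and fix $r\ge1$. Measure slopes as difference quotients over the step $K\to K+\gamma^r$. For small $\gamma$ and $g/4\le K\le\gamma^{-1/2}$,*
$$
J\frac{d\Gamma}{dT}=K^2\left[M\gamma(1+e_1)-4Rw(1+e_2)\right], \tag{3}
$$
$$
C_m=K^2\left[M'\gamma^2(1+e_3)+4Bw(1+e_4)\right], \tag{4}
$$
*with $|e_i|\le(w+\gamma K)g^C$. The maximum of $\Gamma$ in this range lies at*
$$
\frac{8J_2}{T^*}=\ln\frac{4RJ_2}{MJ_3}+o(1), \tag{5}
$$
*and the error in Eq. (5) is $O(\gamma g^C)$.*

**Theorem 2.** *Let $x=x_c$, and assume that the number $n_0$ of sites in the cluster of the origin satisfies $\mathbb E\,n_0^\theta<\infty$ for some $\theta>0$. Then $R$ and $M$ are finite, and the maximum of $\Gamma$ in the range*
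$$
\tfrac12g-2\ln g\le K\le g^4 \tag{6}
$$
*obeys Eq. (5).*

Simulations [3] give a cluster-size tail close to $n^{-0.19}$, which satisfies this assumption. Power-law decay at criticality is the subject of a recent preprint [6]. We have not verified that it covers site percolation on this lattice, so we keep the assumption explicit. The next result does not need it.

**Theorem 3.** *Let $J_1=0$ and $0<x<1$. For small $\gamma$,*
$$
\Gamma\le\Gamma_0-c\,(w+\tanh\gamma K)\ \text{ for all }T,\qquad \Gamma\ge\Gamma_0-C\gamma g^3\ \text{ at }K=9g. \tag{7}
$$
*The constants are uniform for $x$ in compact subsets of $(0,1)$, including neighborhoods of $x_c$.*

Thus on cooling $\Gamma$ rises almost to $\Gamma_0$ and then falls by an amount that stays positive as $\gamma\to0$. Equation (7) forces $w+\tanh\gamma K\le C\gamma g^3$ at the maximum, which places it in the range (6). For $J_1=0$ the maxima in Theorems 1 and 2 are therefore global.

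The proofs use one elementary fact about convexity. Suppose a convex function $f$ is within $\varepsilon$ of a smooth function $\tilde f$ on $[y-h,y+h]$, and $|\tilde f''|\le\Lambda$ there. Comparing difference quotients gives, for either one-sided derivative,
$$
|f'(y)-\tilde f'(y)|\le2\varepsilon/h+\Lambda h/2. \tag{8}
$$

For Theorem 1 we also use two standard properties of percolation.

(P1) For $x\ne x_c$, a given site lies in a finite cluster of diameter greater than $n$ with probability at most $Ce^{-cn}$.

(P2) For $x>x_c$, the infinite cluster is unique and misses a given cube of side $n$ with probability at most $Ce^{-cn}$. The same bound holds for the probability that two given sites within distance $5n$ both belong to it but are not joined by a path staying within $n^2$ of the first.

For $x<x_c$, see Ref. [7]. For $x>x_c$ these are the usual consequences of the Grimmett–Marstrand theorem [8]. Its proofs are written for the hypercubic lattice, and we take as known their standard extension to the body-centered lattice, which has the same cubic symmetries. The bond version for general lattices is in Ref. [9].

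We begin with an expansion for graphs that have no rare regions. Divide the box into cubic cells of side $\ell$. Let $G'$ consist of occupied sites and their bonds, together with at most one auxiliary vertex per cell and some auxiliary bonds of length at most $5\ell$. Auxiliary bonds enter Eq. (2) like the others, and auxiliary vertices belong to no weak pair.

**Lemma 1.** *Suppose every component of $G'$ has diameter at most $\ell$, except possibly one, $I'$. Suppose $I'$, if present, meets every cell, and any two of its vertices within distance $5\ell$ are joined by a path staying within $\ell^2$ of the first. Then for large $\ell$, $\ln Z(G')$ is analytic and bounded by $\ell^4N$ for complex $|w|,|\kappa_1|,|\kappa_3|\le\ell^{-19}$.*

*Proof.* Let $k$ be the number of components, and write $\kappa_p$ for the coupling of the weak pair $p$. Expanding each weak factor gives
$$
Z(G')=2^k\prod_p\cosh\kappa_p\sum_{D,P}\chi(D,P)\,w^{|D|}\prod_{p\in P}(-\tanh\kappa_p),
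$$
where $D$ runs over sets of bonds, $P$ runs over sets of weak pairs, and
$$
\chi(D,P)=2^{-k}\sum_{\sigma:\,D(\sigma)=D}\sigma_P,\qquad \sigma_P=\prod_{ij\in P}\sigma_i\sigma_j .
$$
This vanishes unless $D$ meets every cycle an even number of times and each component contains an even number of ends of $P$. When both conditions hold, $\chi=\sigma_P$ for any $\sigma$ with broken set $D$.

Call bonds and weak pairs *objects*, and call two objects *linked* if they have ends within distance $4\ell^2$. We claim that $\chi$ factorizes when $(D,P)$ splits into parts $(D_1,P_1)$ and $(D_2,P_2)$ with no link between them.

First, every cycle is a sum modulo 2 of closed walks of diameter at most $3\ell^2$. This is clear in the small components. In $I'$, choose a representative in each cell. Fix a path of the assumed kind from each vertex to its representative, and one between the representatives of each two face-adjacent cells. Each bond can be completed to a closed walk of the stated diameter by these paths, following a shortest chain of cells between its ends. Summing these walks around a cycle cancels the paths from vertices to their representatives. What remains is a closed walk in the cubic grid of cells, which is a sum of plaquettes. No generating walk meets both $D_1$ and $D_2$, so the cycle condition holds for $D$ exactly when it holds for both parts.

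Second, no small component meets both $P_1$ and $P_2$. The parity condition on $I'$ follows from those on the small components, since the total number of ends is even. So the parity condition also separates.

Third, choose $\sigma^{(2)}$ with broken set $D_2$. Flip each small component containing no bond of $D_2$ so that it agrees with a vertex of $I'$ in a cell that it meets. If $I'$ is absent, set these components to $+1$. For $ij\in P_1$, the spins $\sigma_i^{(2)}$ and $\sigma_j^{(2)}$ then equal those at two vertices of $I'$ within $2\ell$ of $i$ and $j$. These two vertices are joined by a path avoiding $D_2$. Hence $\sigma^{(2)}_{P_1}=1$, and likewise $\sigma^{(1)}_{P_2}=1$ for a suitable $\sigma^{(1)}$. Evaluating $\chi$ on $\sigma^{(1)}\sigma^{(2)}$ proves the claim.

The sum is therefore a hard-core gas of polymers, namely sets $X$ of objects connected by links. Their weights satisfy $|z(X)|\le(2\ell^{-19})^{|X|}$. Each object is linked to at most $\Delta=C\ell^9$ others and lies in at most $(e\Delta)^n$ polymers of size $n$. For large $\ell$,
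$$
\sum_{X'\text{ linked to }X}|z(X')|e^{|X'|}\le|X|\,\Delta\sum_{n\ge1}(2e^2\Delta\ell^{-19})^n\le|X| .
$$
This is the Kotecký–Preiss condition [10]. It implies that the logarithm of the sum is analytic and bounded by the number of objects, which is at most $C\ell^3N$. ∎

Along a subsequence of boxes, $N^{-1}\mathbb E\ln Z(G')$ consequently converges to an analytic function $\tilde F$. By Cauchy's estimate, its derivatives up to third order are at most $\ell^{62}$ on the polydisc of half the radius.

The low-order derivatives are explicit. At $w=\kappa_l=0$ the components have independent uniform signs. A single bond can be broken only if it is a bridge, and breaking it lowers the mean of $W_3$ by $2r_e$. Writing $\partial_l=\partial/\partial\kappa_l$, we have at the origin
$$
\partial_w\ln Z=\#\{\text{bridges}\},\qquad \partial_w\partial_3\ln Z=2\sum_er_e,\qquad \partial_l\partial_{l'}\ln Z=\sum_{a<b}n^l_{ab}n^{l'}_{ab}. \tag{9}
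$$
By the factorization just proved, only linked pairs of objects contribute to the last two sums.

*Proof of Theorem 1.* Take $\ell=\lceil g^2\rceil$, and let $I$ be the union of the clusters of diameter greater than $\ell$. For $x<x_c$, form $G'$ by deleting $I$. For $x>x_c$, add an auxiliary vertex to $I$ in each cell that $I$ misses. Then add an auxiliary bond between any two vertices of $I$ within $5\ell$ that lack the required path. Lemma 1 applies to $G'$.

By (P1) and (P2), the mean number of changes is at most $N\ell^Ce^{-c\ell}+o(N)$. Each change alters $\ln Z$ by at most $C(1+K)$ when $|\kappa_l|\le1$. Thus $F-\tilde F=O(\gamma^\infty)$ in a real neighborhood of the range considered. Equation (8) gives the same accuracy for the first derivatives that define $\Gamma$ and $U_m$. It then holds for their difference quotients over steps $\gamma^r$.

It remains to identify the coefficients in Eq. (9). On the infinite lattice, removing a bond $e$ leaves at most one infinite component. Otherwise, vacating an end of $e$ would contradict uniqueness. A finite component of diameter greater than $n$ containing an end of $e$ also has probability at most $Ce^{-cn}$. Indeed, vacating that end leaves a finite cluster of diameter greater than $n/2-1$ beside it, and (P1) applies.

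A contribution to $R$ or $M_{ll'}$ from two objects at distance $n$ requires a finite component of diameter at least $n-2$. So these densities are finite, and unlinked objects contribute $O(\gamma^\infty)$.

For linked objects, each term depends only on which of their ends are connected, possibly after removing one bond. Except with probability $\ell^Ce^{-c\ell}$, no change is made within $20\ell^2$ of the objects, and the finite components containing their ends have diameter at most $\ell$. Those components are then the same in $G'$. Ends in the infinite component are connected inside the box with probability tending to one as $N\to\infty$. Hence, at the origin and up to $O(\gamma^\infty)$,
$$
\partial_w\tilde F=B,\qquad\partial_w\partial_3\tilde F=2R,\qquad\partial_l\partial_{l'}\tilde F=M_{ll'} .
$$
At the physical point these derivatives, and no others at leading order, determine the result. They differ from their values at the origin by at most $(w+\gamma K)g^C$. Along the physical line,
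$$
\frac d{dK}=-2w\,\partial_w+\gamma(\partial_3+\lambda\partial_1).
$$
Applying this to
$$
J\frac{d\Gamma}{dT}\simeq K^2\frac d{dK}\partial_3\tilde F,\qquad C_m\simeq K^2\frac{d^2\tilde F}{dK^2}
$$
gives Eqs. (3) and (4). The additional terms in $C_m$ are $O(K^2w(w+\gamma)g^C)$ and are absorbed in $e_4$.

Finally, let $K_0$ solve $4Rw=M\gamma$. The $K$ derivative of $-\partial_3\tilde F$ is greater than $\gamma^2$ for $K<K_0-\gamma g^C$ and less than $-\gamma^2$ for $K>K_0+\gamma g^C$. Since $\Gamma+\partial_3\tilde F=O(\gamma^\infty)$, Eq. (5) follows. ∎

We now turn to the threshold, where large clusters are too common to discard. We use instead the fact that they seldom touch. Let $c_{ab}$ be the number of vacant sites adjacent to both clusters $a$ and $b$, and call these *contacts*. The ends of a weak pair have a common neighbor in the box, which is vacant if they lie in different clusters. Each site is a common neighbor for at most 12 weak pairs. Therefore
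$$
n^1_{ab}+n^3_{ab}\le12\,c_{ab}.
$$
Put $L_q=q\ln(eN/q)$ for $1\le q\le N$, with $L_0=0$ and $L_q=N$ for $q>N$. The next lemma is a uniform version of the exploration argument of Aizenman, Kesten and Newman [11].

**Lemma 2.** *There is a random variable $\tau\ge0$, with $\mathbb Ee^\tau\le2$ and $\Pr(\tau>0)\to0$, such that every family of at most $q$ clusters with $V$ sites in total satisfies*
$$
\sum_{a<b}c_{ab}\le C\sqrt{V(L_q+\tau)} . \tag{10}
$$

*Proof.* Given a nonempty set $U$ of sites, reveal its sites. Then reveal, one at a time, the neighbors of revealed occupied sites until none remain. Let $h_n(U)$ be the sum of $x-\epsilon_i$ over the first $n$ steps and $h(U)$ its final value. This is a martingale, so Hoeffding's inequality gives $\Pr(h_n^2\ge ny)\le2e^{-2y}$. Define
$$
\tau=\max\Big\{0,\ \max_{U,\ n\le N}\big(h_n(U)^2/n-3L_{|U|}\big)\Big\}.
$$
There are at most $e^{L_q}$ sets of size $q$, and $L_q\ge\ln(eN)$. A union bound gives $\Pr(\tau>y)\le N^{-3}e^{-2y}$, which proves the claims about $\tau$.

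Split the family into two groups so that at least half of $\sum c_{ab}$ comes from pairs in different groups. Let $U$ and $U'$ contain one site from each cluster of the respective groups. Then $h(U)+h(U')-h(U\cup U')$ equals $x$ times the number of vacant sites adjacent to both groups. Each such site accounts for at most 16 contacts between the groups. Each of the three explorations has at most $9V$ steps, so $|h|\le3\sqrt{V(3L_q+\tau)}$ for each. ∎

Number the clusters backwards, always giving the highest unused label to a remaining cluster that has the fewest contacts with the other remaining ones. Then
$$
d_q:=\sum_{b<q}c_{bq}\le\frac2q\sum_{a<b\le q}c_{ab}. \tag{11}
$$
Call a cluster *big* if it has more than $\ell$ sites, and now let $I$ denote the union of the big clusters. Decompose
$$
\kappa_1W_1+\kappa_3W_3=E_*+E_0+E_1+E_2 .
$$
The term $E_0$ contains the pairs with neither end in $I$. For pairs within one big cluster, $E_*$ is the sum of $\kappa_p$ and $E_1$ is the sum of $\kappa_p(\sigma_i\sigma_j-1)$. The term $E_2$ contains the pairs joining different clusters, at least one of them big.

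Let $\mu$ be the Gibbs average at $\kappa_1=\kappa_3=0$, and suppose $|\kappa_l|\le\delta$. We need a bound for each of $E_1$ and $E_2$.

Let $d'_q\le12d_q$ count the pairs of $E_2$ joining cluster $q$ to earlier clusters. Under $\mu$ each cluster can be flipped independently. Averaging over these flips from the last cluster to the first gives
$$
\ln\mu(e^{yE_2})\le\sum_q\ln\cosh(y\delta d'_q)\le\sum_q\phi(|y|\delta d_q'),\qquad\phi(z)=\min(z,z^2). \tag{12}
$$

For $E_1$ we use the random-cluster representation of $\mu$ [12]. Sites joined by open bonds have equal spins, and the closed bonds are stochastically dominated by independent ones of probability $2w$. Every bond has exactly one end in $\mathbb Z^3$. Marking that end for each of these independent bonds marks sites independently, with probability at most $16w$.

We may enlarge this to a set $Q$ containing each occupied site independently with any probability $\rho\ge16w$. Let $G^-$ be the graph of unmarked occupied sites. Let $Y$ count the weak pairs that lie in one big cluster of $G$ but are not connected in $G^-$. Since $Y$ increases with $Q$,
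$$
\mu(e^{yE_1})\le\mathbb E_Q\,e^{2|y|\delta Y}. \tag{13}
$$
After averaging over dilution and marks, $G^-$ is site percolation at density $x(1-\rho)$. Lemma 2 therefore applies to it.

*Proof of Theorem 3.* The components of the graph of bonds and third-neighbor pairs are thermally independent. In each one, the mean of $W_3$ decreases with $\kappa_3$. At $\kappa_3=0$ it is at most the number of pairs counted in $\Gamma_0$.

An isolated third-neighbor pair falls short of this bound by $\tanh\kappa_3$. An isolated pair with one common occupied neighbor falls short by at least $1-\tanh^2K\ge w$. Both configurations have positive density. The resulting inequality can be integrated over $\kappa_3$ and so passes to $N\to\infty$. This proves the first part of Eq. (7).

For the second part, take $\ell=0$, so that all clusters are big. Let $K=9g$, so that $w=\gamma^{18}$, and put $\kappa=\gamma K$. We estimate $F$ at $\kappa_3=\delta=2\kappa$.

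When $\tau=0$, Eqs. (10) and (11) give $d_q\le C\sqrt{(N/q)\ln(eN/q)}$. In Eq. (12), use $\phi(z)\le z$ for $q\le\kappa^2N$ and $\phi(z)\le z^2$ otherwise. The event $\tau>0$ contributes $o(N)$, so
$$
\mathbb E\ln\mu(e^{-2E_2})\le C\kappa^2g^2N+o(N).
$$

In Eq. (13), take $\rho=16w$. A pair counted in $Y$ either has a marked end or joins two of the at most $8|Q|$ clusters of $G^-$ adjacent to $Q$. Lemma 2 for $G^-$ gives
$$
4\delta Y\le C\kappa\sqrt{N(L_{8|Q|}+\tau)}\le C\kappa^2N+\tfrac12(L_{8|Q|}+\tau).
$$
Since $L_q\le2gq+\gamma^2N$,
$$
\mathbb Ee^{L_{8|Q|}}\le e^{\gamma^2N}(1+16w\gamma^{-16})^N\le e^{17\gamma^2N}.
$$
The Cauchy–Schwarz and Jensen inequalities then give $\mathbb E\ln\mu(e^{-2E_1})\le C\kappa^2N+O(1)$.

Combining the two estimates by Cauchy–Schwarz, at fixed $w$,
$$
F(2\kappa)-F(0)\le-2\kappa\Gamma_0+C\kappa^2g^2 .
$$
Jensen's inequality gives $F(\kappa)-F(0)\ge-\kappa\Gamma_0$. By convexity,
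$$
-\Gamma\le\frac{F(2\kappa)-F(\kappa)}{\kappa}\le-\Gamma_0+C\kappa g^2 ,
$$
which is the second part of Eq. (7). ∎

The moment assumption of Theorem 2 improves these estimates by a power. The use of a volume tail to sharpen the argument of Ref. [11] is due to Hutchcroft [13]. We may suppose $\theta\le1$. Put
$$
\eta=\theta/10,\qquad s=\ell^{-\theta/2},\qquad\zeta=s^\eta .
$$

**Lemma 3.** *Under the assumption of Theorem 2, let $\ell\ge1$ and $w,|\kappa_l|\le\delta\le\min(s^2,1/32)$. Then for $|y|\le1$ and $i=1,2$,*
$$
\limsup_{N\to\infty}N^{-1}\,\mathbb E\ln\mu(e^{yE_i/\zeta})\le C\delta^2 .
$$

*Proof.* Call a configuration *regular* if its cluster sizes satisfy $\sum_a|a|^{1+\theta}\le C_1N$. For large $C_1$ this has probability tending to one, by the ergodic theorem. Irregular configurations therefore contribute $o(N)$. If $G$ is regular, so is $G^-$. In a regular configuration, the clusters larger than $n$ contain at most $C_1Nn^{-\theta}$ sites. In particular $|I|\le C_1s^2N$.

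Consider any $q$ clusters. Those with at most $(N/q)^{1/4}$ sites take part in at most $Cq(N/q)^{1/4}$ contacts. Apply Eq. (10) to the others, with $V\le C_1N(q/N)^{\theta/4}$. Equation (11) then gives
$$
d_q\le C(N/q)^{1/2-\eta}+C(q/N)^\eta\sqrt{N\tau}/q . \tag{14}
$$
We also have $d_q\le CN/q$, since there are at most $28N$ contacts. For any $0<u\le1$ and $n\le uN$, the two terms in Eq. (14) satisfy
$$
\sum_{q\le uN}(N/q)^{1-2\eta}\le Cu^{2\eta}N,\qquad
\sum_{q\le n}(N/q)^{1/2-\eta}\le Cu^\eta\sqrt{Nn},\qquad
\sum_{q\le uN}\frac{(q/N)^\eta}{q}\le Cu^\eta . \tag{15}
$$

For $E_2$ we may assume $\tau=0$. The indices $q\le sN$ contribute at most $C\zeta^2N$ to $\sum(d_q')^2$. For the other indices, $d'_q\le Cs^{-1/2}$ and $\sum d'_q\le6|I|$, so they contribute at most $Cs^{3/2}N\le C\zeta^2N$. Equation (12) proves the assertion for $E_2$.

For $E_1$, use Eq. (13) with $\rho=16\delta$, and put $t=2\delta/\zeta$. From here on, $d_q$ and $\tau$ refer to $G^-$. Call cluster $q$ of $G^-$ *merged* if it is connected in $G$ to an earlier cluster of $G^-$. Each merged cluster inside $I$ is adjacent to $Q\cap I$, and $d_q\le C/s$ for $q>sN$. Hence
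$$
tY\le A_1+12t\sum_{q\le sN,\ q\text{ merged}}d_q,\qquad A_1=\frac{Ct}{s}|Q\cap I| . \tag{16}
$$
We have $\zeta s\ge s^2\ge\delta$, so $t/s\le2$. For regular $G$ it follows that
$$
\ln\mathbb E_Qe^{2A_1}\le C|I|\,\delta t/s\le C\delta^2N. \tag{17}
$$

Given $G^-$, the sites outside it belong to $Q$ independently with probability at most $C\delta$. Let $\xi_q$ be the number of sites of $Q$ adjacent to both cluster $q$ and an earlier cluster. It is binomial, with mean $\nu_q\le C\delta d_q$. Let $\Xi'$ be the number of bonds with both ends in $Q$.

A marked site adjacent to $k\ge1$ clusters causes at most $k-1$ mergers, and a bond within $Q$ causes at most one. So at most $\sum\xi_q+\Xi'$ clusters are merged. Every cluster with $\xi_q\ge1$ is merged. The number of merged clusters with $\xi_q=0$ is therefore at most
$$
\Xi=\sum_q(\xi_q-1)_++\Xi' .
$$
Set $y_q=Ct(N/q)^{1/2-\eta}$ for $q\le sN$ and $y_q=0$ otherwise. By Eq. (15), $\sum y_q^2\le C\delta^2N$. By Eqs. (14) and (15), the last term of Eq. (16) is at most
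$$
\sum_qy_q\mathbf 1_{\xi_q\ge1}+C\delta\sqrt{N\Xi}+C\delta\sqrt{N\tau}\ \le\ A_2+C\delta^2N+C\delta\sqrt{N\tau}, \tag{18}
$$
where
$$
A_2=\sum_q\left[y_q\mathbf 1_{\xi_q\ge1}+(\xi_q-1)_+\right]+\Xi' .
$$

Each site affects at most seven of the bracketed terms and eight of the bond indicators in $\Xi'$. Finner's inequality [14] states that $\mathbb E\prod f_j\le\prod(\mathbb Ef_j^{k})^{1/k}$ for nonnegative functions of independent variables, when each variable enters at most $k$ of the functions. We apply it with $k=15$.

For a binomial variable $\xi$ of mean $\nu$ and any $y\ge0$,
$$
\ln\mathbb E\,e^{30[y\mathbf 1_{\xi\ge1}+(\xi-1)_+]}\le C\,[y^2+\phi(\nu)] .
$$
If $y,\nu\le1$, this follows from $\Pr(\xi=j)\le\nu^j/j!$. Otherwise it follows because the left side is at most $30y+e^{30}\nu$. Each bond indicator contributes at most $C\delta^2$.

Now use $\phi(z+z')\le4z^2+2z'$ with Eqs. (14) and (15) at $u=1$. For regular $G^-$ this gives
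$$
\ln\mathbb E\big(e^{2A_2}\,\big|\,G^-\big)\le C\delta^2N+C\delta\sqrt{N\tau}. \tag{19}
$$
Any term $C\delta\sqrt{N\tau}$ is at most $C^2\delta^2N+\tau$, and $\mathbb Ee^\tau\le2$. Equations (16)–(19) and Cauchy–Schwarz thus give
$$
\mathbb E\big(e^{tY}\mathbf 1_{G\text{ regular}}\big)\le2e^{C\delta^2N}.
$$
Equation (13) and Jensen's inequality complete the proof. ∎

*Proof of Theorem 2.* Let $R_\ell$ and $M_{ll',\ell}$ be the densities restricted to clusters of at most $\ell$ sites. There is no infinite cluster, so they increase to $R$ and $M_{ll'}$.

For regular configurations with $\tau=0$,
$$
\sum_{a<b}(n^1_{ab}+n^3_{ab})^2\le144\sum_qd_q^2\le CN .
$$
Hence the $M_{ll',\ell}$ are bounded uniformly in $\ell$.

To bound $R$, apply Lemma 3 with $\ell=1$, $w=\kappa_3=\delta$, $\kappa_1=0$ and $y=-1$. By Jensen's inequality, the sum of $1-\mu(\sigma_i\sigma_j)$ over third-neighbor pairs within clusters has density at most $C\delta$. In a fixed finite cluster, each term equals $2w$ times the number of bridges separating $i$ from $j$, plus $O(w^2)$. Letting $\delta\to0$ bounds every $R_\ell$ by the same constant.

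Now take $\delta=2(1+|\lambda|)\gamma g^4$, so that $w,|\kappa_l|\le\delta/2$ in the range (6). Take $\ell=\lceil\delta^{-1/200}\rceil$. Then $\zeta$ is comparable to a positive power of $\delta$, and $\delta\ell^{62}\le\delta^{1/2}$ for small $\gamma$.

Let $\tilde F$ be the function supplied by Lemma 1 for $G'=G\setminus I$. Writing $\kappa=(\kappa_1,\kappa_3)$, put
$$
f(y)=\tilde F(w,y\kappa)-\tilde F(w,0)=\lim N^{-1}\mathbb E\ln\mu(e^{-yE_0}).
$$
Equation (9) and the bound on $M_{ll',\ell}$ give $|f''|\le C\delta^2$ on $[0,2]$. Since $f(0)=0$, it follows that $f(y)/y-f(1)=O(|y-1|\delta^2)$.

With $z=1-2\zeta$ and $E=E_0+E_1+E_2$, Hölder's inequality gives
$$
\ln\mu(e^{-E})\le z\ln\mu(e^{-E_0/z})+\zeta\sum_{i=1,2}\ln\mu(e^{-E_i/\zeta}),
$$
$$
\ln\mu(e^{-zE_0})\le z\ln\mu(e^{-E})+\zeta\sum_{i=1,2}\ln\mu(e^{zE_i/\zeta}).
$$
By Lemma 3, uniformly for $w,|\kappa_l|\le\delta$,
$$
F(w,\kappa)-F(w,0)=-\lim\mathbb EE_*/N+\tilde F(w,\kappa)-\tilde F(w,0)+O(\zeta\delta^2).
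$$
The term containing $E_*$ is linear in $\kappa$. Apply Eq. (8) in $\kappa_3$ with $h=\delta\sqrt\zeta$, and expand $\partial_3\tilde F$ using Eq. (9). With $M_\ell=M_{33,\ell}+\lambda M_{13,\ell}$,
$$
\Gamma=\Gamma_0-2R_\ell e^{-2K}-M_\ell\gamma K+O(\delta\sqrt\zeta+\delta^{3/2}). \tag{20}
$$
The error is $o(\gamma)$, uniformly in the range (6).

Let $K_0=\frac12\ln(4R_\ell/M_\ell\gamma)$. Apart from a constant, the explicit part of Eq. (20) is
$$
-M_\ell\gamma\left[\tfrac12e^{-2(K-K_0)}+K-K_0\right].
$$
The bracket is a fixed, strictly convex function of $K-K_0$ with its minimum at zero. The maximum of $\Gamma$ is therefore at $K_0+o(1)$. Since $R_\ell\to R$ and $M_\ell\to M$, this is Eq. (5). ∎

Equation (20) displays the mechanism. On cooling, thermally broken bridges heal, which raises $\Gamma$ at a rate proportional to $e^{-2J/T}$. The importance of such singly connected bonds in dilute Ising magnets is known from Coniglio's work [15]. At the same time, whole clusters begin to align antiparallel through $J_3$, which lowers $\Gamma$ in proportion to $J_3/T$. The free spins identified in Ref. [2] are the smallest of these clusters. An activated term crosses a Curie term at a temperature fixed by the activation energy, which is why $T^*/J_3\to\infty$ for weak frustration.

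Dividing Eq. (3) by Eq. (4) gives, to leading order, the crossover
$$
\frac{J\,d\Gamma/dT}{C_m}\simeq\frac{M\gamma-4Re^{-2J/T}}{M'\gamma^2+4Be^{-2J/T}} . \tag{21}
$$
Within the range of Theorem 1, the ratio equals $-R/B$ when $w\gg\gamma$ and $M/(M'\gamma)$ when $w\ll\gamma^2$. The birefringence derivative is thus proportional to $C_m$ in two temperature ranges, with constants of opposite sign. The low-temperature constant is larger by a factor of order $J_2/J_3$. Equation (4) also shows that $C_m$ has a minimum at $K=g[1+o(1)]$, which is asymptotically $T^*/2$.

We finally compare with experiment. This comparison is an estimate and is not part of the theorems. To lowest order in $x$, there are $2x^2$ third-neighbor pairs per site. Each pair has four common neighbors, and occupying one of them supplies two bridges. Thus $M\simeq2x^2$ and $R\simeq16x^3$, and
$$
T^*\approx\frac{8J_2}{\ln(32\,x\,J_2/J_3)} . \tag{22}
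$$
For $x=0.25$ and the couplings of Ref. [5], this is 8.4 K. The measured and simulated reversals are near 8 K [2]. A factor of two in $R/M$, in either direction, would give 7.4 K or 9.8 K.

The same insensitivity means that $T^*$ is a weak test of the value of $J_3$. The slope well below $T^*$, $d\Gamma/dT\simeq4MJ_3/T^2$, is a more sensitive one. Near $x=1$, the smallest configuration contributing to $M$ is a spin surrounded by eight vacancies, so the effect is of order $(1-x)^8$. It persists, but it would be very hard to see in lightly diluted crystals, as Barber and Belanger expected.

We have shown that the sign reversal found numerically at $x=0.25$ is a general property of the weakly frustrated dilute Ising model, and that its temperature is given by Eq. (5). The results are asymptotic in $J_3/J_2$, and we have not proved that the physical ratio 0.053 lies in the asymptotic range. The sharp formula at $x_c$ depends on the stated moment assumption, and the constants in Theorem 1 are not uniform as $x\to x_c$. Applied fields and the Heisenberg character of the real exchange are not included. The return of proportionality with reversed sign, and the minimum of $C_m$ at roughly 4 K for $x=0.25$, are predictions that could be tested by equilibrium measurements or simulations at lower temperature.

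---

[1] J. Ferré and G. A. Gehring, Rep. Prog. Phys. **47**, 513 (1984).

[2] W. C. Barber and D. P. Belanger, "The specific heat and optical birefringence of $Fe_{0.25}Zn_{0.75}F_2$," arXiv:cond-mat/0009052.

[3] C. D. Lorenz and R. M. Ziff, arXiv:cond-mat/9806224 and arXiv:cond-mat/9710044.

[4] E. P. Raposo, M. D. Coutinho-Filho, and F. C. Montenegro, "Influence of frustration on a $d=3$ diluted antiferromagnet: $Fe_xZn_{1-x}F_2$," arXiv:cond-mat/9511036.

[5] M. T. Hutchings, B. D. Rainford, and H. J. Guggenheim, J. Phys. C **3**, 307 (1970).

[6] "Polynomial decay of the one-arm probability for critical percolation in dimensions three and higher," arXiv:2612.24674.

[7] T. Antunović and I. Veselić, arXiv:0707.1089.

[8] G. R. Grimmett and J. M. Marstrand, Proc. R. Soc. London A **430**, 439 (1990); G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Chaps. 7 and 8; P. Antal and A. Pisztora, Ann. Probab. **24**, 1036 (1996).

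[9] D. Contreras, S. Martineau, and V. Tassion, "Supercritical percolation on graphs of polynomial growth," arXiv:2107.06326.

[10] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[11] M. Aizenman, H. Kesten, and C. M. Newman, Commun. Math. Phys. **111**, 505 (1987); A. Gandolfi, G. Grimmett, and L. Russo, *ibid.* **114**, 549 (1988).

[12] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988); G. Grimmett, *The Random-Cluster Model* (Springer, 2006), Chap. 3.

[13] T. Hutchcroft, Probab. Theory Relat. Fields **181**, 533 (2021).

[14] H. Finner, Ann. Probab. **20**, 1893 (1992).

[15] A. Coniglio, Phys. Rev. Lett. **46**, 250 (1981).
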